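\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\p}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\m}{{\mathfrak m}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Linear syzygies and the degree]{Linear syzygies and the degree of schemes defined by quadratic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\p^r$ be a complex projective scheme of degree $d$ and codimension $c$ defined by quadrics. Alzati and Sierra showed that linear syzygies lower the B\'ezout bound $2^c$ by a factor of order $c^{1/4}$. We prove that the gain is exponential. Condition $K_2$, and hence property $N_2$, implies $d\leq\frac43c^{1/6}(3/2)^c$. Property $N_{2,p}$ implies $d\leq(c+1)(2e)^{c/p}$, so the degree is at most linear in $c$ when $p$ is a fixed fraction of $c$. The precise form of the bound is attained by varieties of minimal degree, elliptic normal curves and general canonical curves of odd genus, and equality forces $X$ to be arithmetically Cohen--Macaulay. The method extends to equations of higher degree, and gives the optimal exponential rate for linearly presented ideals of cubics.
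\end{abstract}
\maketitle

\section{Introduction}

Every projective variety can be embedded so that its ideal is generated by quadrics \cite{mu}. Since the work of Green \cite{gr}, such embeddings have been compared by the number $p$ of steps for which the minimal free resolution stays linear. There are many theorems that deduce property $N_p$ from numerical hypotheses on the embedding. Here we are concerned with the opposite direction:

\begin{center}
\emph{How strongly do linear syzygies restrict the degree of $X\subset\p^r$?}
\end{center}

Let $d$ and $c$ be the degree and the codimension of a scheme $X$ defined by quadrics. B\'ezout's theorem gives $d\leq2^c$, while a completely linear resolution gives $d\leq c+1$. The first general result between these extremes is due to Alzati and Sierra \cite{as}. It applies, in particular, under Vermeire's condition $K_2$, which asks that the Koszul relations among the quadrics be generated by linear syzygies \cite{ve}. Recall that for $p\geq2$
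$$N_p\Rightarrow N_{2,p}\Rightarrow K_2.$$
Under suitable reducedness hypotheses, they prove that $K_2$ implies $\binom d2\leq\binom{2c-1}{c-1}$, and that $N_{2,p}$ implies $\binom{d+2-p}2\leq\binom{2c+3-2p}{c+1-p}$. Up to a factor of order at most $c^{1/4}$, these bounds are $2^c$ and $2^{c-p}+p$. Equality holds exactly when the number of quadrics is $cp-\binom p2$, the minimum allowed by a theorem of Han and Kwak \cite{hk}. The equality cases were left open in general, and \cite{as} ends by asking whether $221$ points in $\p^9$ can be one of them.

Two later developments bear on the problem. The multiplicity bound conjectured in \cite{hs} and proved in \cite{es,bs} estimates $d$ from the degrees of the syzygies. It requires the first $c$ steps of the resolution, which the first $p$ steps are known to control when the coordinate ring is Koszul \cite{aci}. Secondly, Yang \cite{ya}, extending work of Eisenbud, Huneke and Ulrich \cite{ehu}, has shown that an Artinian algebra with property $N_{2,p}$ vanishes in degrees above $k=\lceil c/p\rceil$. Comparison with a complete intersection then gives $d\leq\sum_{j\leq k}\binom cj$. This is still at least $2^{c-1}$ for $p=2$, and it has order $c^k$ for fixed $k$.

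In this paper we lower the exponential rate to $3/2$ in the first situation, and we obtain a linear bound in the second. To state the result, fix $p\geq2$ and $c\geq1$, let $k:=\lceil c/p\rceil$, and let $\nu_1<\dots<\nu_k$ be
\begin{itemize}
\item $1,4,7,\dots,3k-2$, if $p=2$;
\item $1,\ p+2,\ 2p+3$, if $p\geq3$ and $c=2p+1$;
\item the first $k$ positive integers congruent to $\pm1$ modulo $p+3$, otherwise.
\end{itemize}
We set
$$D_p(c):=\frac{(c+1)(c+2)\cdots(c+k)}{\nu_1\,\nu_2\cdots\nu_k}.$$
As in \cite{as}, $X$ is called \emph{smooth and integral in codimension one} if $\dim X\geq1$ and its general one-dimensional linear section is a smooth integral curve.

\begin{theorem}\label{thm:main}
Let $X\subset\p^r$ be an arbitrary complex projective scheme of degree $d$ and codimension $c$, defined by an ideal $I$ generated by quadrics. Assume that $I$ satisfies $N_{2,p}$ for some $p\geq2$, or that $p=2$ and $I$ satisfies $K_2$. Then:
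\begin{itemize}
\item[(i)] $d\leq D_p(c)$ and $\dim I_2\geq\binom{c+k}2\prod_{s=2}^k\bigl(1-\frac2{\nu_s}\bigr)$.
\item[(ii)] For every linear subspace $L\subset\p^r$ of dimension $l\geq1$, the isolated points of the scheme $X\cap L$ have total length at most $D_p(l)$.
\item[(iii)] If $d=D_p(c)$, then $I$ is saturated and $X$ is arithmetically Cohen--Macaulay. If moreover $I$ satisfies $N_{2,p}$ and $c\leq2p+1$, then its minimal free resolution is pure.
\end{itemize}
\end{theorem}

For $l\leq p$ we have $D_p(l)=l+1$, which is the bound of Eisenbud, Green, Hulek and Popescu \cite{eghp} for finite linear sections. The next two statements make (i) and (iii) explicit.

\begin{corollary}\label{cor:K2}
If $I$ satisfies $K_2$, then:
\begin{itemize}
\item[(i)] $d\leq\prod_{i=1}^c\frac{\lceil3i/2\rceil}i\leq\frac43\,c^{1/6}\left(\frac32\right)^c$.
\item[(ii)] $\dim I_2>2c-1$ as soon as $c\geq4$.
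\end{itemize}
\end{corollary}

\begin{corollary}\label{cor:Np}
If $I$ satisfies $N_{2,p}$ for some $p\geq2$, then:
\begin{itemize}
\item[(i)] $d\leq(c+1)(2e)^{c/p}$, and $d\leq\frac{(c+1)(c+2)}{p+2}$ if $p\leq c\leq2p$.
\item[(ii)] $\dim I_2>cp-\binom p2$ as soon as $c\geq p+2$.
\item[(iii)] $d\leq2c+2$ if $c=2p+1$. If equality holds and $X$ is smooth and integral in codimension one, then its general curve section is a canonical curve of genus $2p+3$ and maximal gonality $p+3$. Conversely, every such curve satisfies $N_p$ and attains the bound.
\end{itemize}
\end{corollary}

Thus the bounds of \cite{as} are attained under $K_2$ or $N_{2,p}$ only if $c\leq p+1$. For $c=9$, condition $K_2$ gives $d\leq66$. So the question on $221$ points has a negative answer for each of $N_2$, $N_{2,2}$ and $K_2$.

The proof of Corollary \ref{cor:K2} also yields a form of B\'ezout's theorem for equations of any degree, which takes the relations into account.

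\begin{theorem}\label{thm:bezout}
Let $X\subset\p^r$ be a scheme of degree $d$ and codimension $c$. Assume that it is defined by an ideal whose generators have degree at most $a$ and whose first syzygies are generated in degree at most $b$, where $b>a$. Then
$$d\leq e^{\sqrt c}\,\max\Bigl\{\frac b2,\frac{2a}3\Bigr\}^c.$$
\end{theorem}

The base of this exponential is optimal when $b$ is even and $4a/3\leq b\leq2a$. For instance, the largest degree of a scheme of codimension $c$ defined by a linearly presented ideal of cubics is $2^{c+O(\sqrt c)}$, rather than $3^c$ (Example \ref{ex:cubics}).

Two limitations should be noted. We do not determine the true growth of $d$ for quadrics when $p$ is fixed and $c$ is large (Question \ref{q}). Also, Theorem \ref{thm:main} is about syzygies, and does not cover the weaker geometric hypothesis that is also treated in \cite{as}.

The idea of the proof is as follows. We cannot control the minimal free resolution of $I$ beyond step $p$, so we replace it by a differential graded algebra built only from the information at hand. This algebra need not be acyclic, but its homology is supported on $X$. The Betti numbers of the underlying complex are the cohomology of a graded Lie algebra, and can be bounded at every step. Under $K_2$ this comes down to the cohomology of a free two-step nilpotent Lie algebra, which is known by Kostant's theorem. On a finite linear section of $X$ the extra homology is harmless, and tensoring with a suitable homogeneous bundle bounds the length of the section.

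Several ingredients come from earlier work. Complexes that are exact only away from a small set were used in \cite{glp}, and are studied as virtual resolutions in \cite{bes}. The pairing of free complexes with supernatural bundles is due to Eisenbud and Schreyer \cite{es} and Eisenbud and Erman \cite{ee}. For the relation between syzygies and Lie algebra cohomology see \cite{fl}. Powers of the linear part of a resolution are the main tool of \cite{ya}.

Notation is collected in Section \ref{section:notation}. In Section \ref{section:preliminary} we show how such complexes bound the degree, and we recall two vanishing results. In Section \ref{section:main} we construct the complexes (Theorems \ref{thm:koszul} and \ref{thm:linear}), deduce the results stated above, and give examples and remarks.

\section{Notation}\label{section:notation}

The ground field is $\CC$. Complexes are indexed homologically and are zero in negative degrees. Their terms are finitely generated graded free modules, and all maps preserve the internal degree. The word ``degree'' alone refers to the internal degree. We use the following notation.

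\smallskip
$S$, $\m$: the homogeneous coordinate ring of $\p^r$ and its irrelevant ideal

$I$: a nonzero homogeneous ideal of $S$, not necessarily saturated

$X$: the subscheme of $\p^r$ defined by $I$, assumed to be non-empty

$d$, $c$: the degree and the codimension of $X$

$N_{2,p}$: $I$ is generated by quadrics, and $\Tor_i^S(S/I,\CC)_t=0$ for $i\leq p$ and $t>i+1$

$K_2$: $I$ is generated by quadrics, and the Koszul relations $f\otimes g-g\otimes f\in S\otimes I_2$, for $f,g\in I_2$, lie in the submodule generated by the linear syzygies

$\mathbb S_\lambda$: the Schur functor of a partition $\lambda$

$F_{\leq p}$: the subcomplex $F_p\to\dots\to F_0$ of a complex $F$.
\smallskip

An element of homological degree $i$ and degree $t$ is said to have \emph{level} $t-i$. Every complex $A$ is the direct sum of a split exact complex and a complex $F$ with $\partial F\subset\m F$. We call $F$ the \emph{minimal part} of $A$. It satisfies $F\otimes_S\CC\cong H(A\otimes_S\CC)$.

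\section{Preliminary results}\label{section:preliminary}

The following notion is our substitute for a bound on the degrees of the syzygies.

\begin{definition}\label{def}
A sequence of integers $0<T_1<\dots<T_l$ is \emph{admissible} for $I$ if there is a morphism of complexes $\mu:P\to F$ such that:
\begin{itemize}
\item[(a)] $P_0=F_0=S$, $\mu_0$ is the identity, and $\partial P_1=\partial F_1=I$;
\item[(b)] $H_i(P)_{\mathfrak p}=0$ for every $i<l$ and every prime $\mathfrak p$ not containing $I$;
\item[(c)] $F_i$ is generated in degrees at most $T_i$, for $1\leq i\leq l$.
\end{itemize}
\end{definition}

We may always truncate $P$ and $F$ at step $l$. Unlike the minimal resolution, these data restrict to every linear subspace.

\begin{lemma}\label{lem:restrict}
Let $S\to S'$ be a homomorphism of polynomial rings taking linear forms to linear forms. A sequence that is admissible for $I$ is admissible for $IS'$.
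\end{lemma}

\begin{proof}
Apply $-\otimes_SS'$. Conditions (a) and (c) are clearly preserved. Condition (b) says that $P_l\to\dots\to P_0\to0$ becomes exact at every $\mathfrak p\not\supset I$. An exact sequence of free modules ending in $0$ splits, so it stays exact after base change.
\end{proof}

Fix $0=T_0<T_1<\dots<T_l$ and let $\lambda$ be the partition $(T_l-l,\dots,T_1-1)$. On the space $\p^l$ of lines in $V=\CC^{l+1}$, put
$$Q:=(V\otimes\O)/\O(-1),\qquad\E:=\mathbb S_\lambda Q.$$

\begin{lemma}\label{lem:bott}
If $t\in\{T_1,\dots,T_l\}$, then $\E(-t)$ has no cohomology. For $1\leq i\leq l$ and $t\leq T_i$ we have $H^i(\E(-t))=0$. Moreover,
$$\frac{h^0(\E)}{\operatorname{rk}\E}=\frac{T_1\cdots T_l}{l!}.$$
\end{lemma}

\begin{proof}
The bundle $\E(-t)$ has weight $(\lambda,t)$, and
$$(\lambda,t)+(l,\dots,1,0)=(T_l,\dots,T_1,t).$$
By Bott's theorem \cite[\S4.1]{we}, it has no cohomology if two of these entries coincide. Otherwise its cohomology lies in the single degree $\#\{j\geq1:T_j<t\}$, which is less than $i$ if $t\leq T_i$. Bott's theorem also gives $H^0(\E)=\mathbb S_\lambda V$. The last assertion then follows from Weyl's dimension formula for $\mathbb S_\lambda\CC^{l+1}$ and $\mathbb S_\lambda\CC^l$.
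\end{proof}

By \cite{efw}, there is a graded module $M\neq0$ of finite length over $\CC[x_1,\dots,x_l]$ whose minimal free resolution has its $i$-th term generated in degree $T_i$, for $0\leq i\leq l$. By the Herzog--K\"uhl equations, its Hilbert series divided by $\dim M_0$ is
\begin{equation}\label{eq:pure}
h_T(z):=\frac{1+\sum_{i=1}^l(-1)^i\beta_iz^{T_i}}{(1-z)^l},\qquad\text{where}\quad\beta_i:=\prod_{j\neq0,i}\frac{T_j}{|T_j-T_i|}.
\end{equation}
This is a polynomial of degree $T_l-l$, and $h_T(1)=T_1\cdots T_l/l!$.

\begin{theorem}\label{thm:length}
Let $T_1<\dots<T_l$ be admissible for $I$.
\begin{itemize}
\item[(i)] For every linear subspace $L\subset\p^r$ of dimension $l$, the isolated points of $X\cap L$ have total length at most $T_1\cdots T_l/l!$.
\item[(ii)] Let $\bar S$ be a polynomial ring in $l$ variables which is a quotient of $S$ by linear forms, and assume that $\bar R:=\bar S/I\bar S$ is Artinian. Then the Hilbert series of $\bar R$ is bounded by $h_T(z)$, coefficient by coefficient.
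\end{itemize}
\end{theorem}

\begin{proof}
Let $Y\subset\p^l$ be a scheme defined by an ideal for which $T$ is admissible, and let $Z$ be the union of its zero-dimensional connected components. We claim that the restriction map
\begin{equation}\label{eq:onto}
H^0(\E)\longrightarrow H^0(\E\otimes\O_Z)
\end{equation}
is surjective.

Let $\mathcal P\to\mathcal F$ be the sheafification of $\mu$, and let $\mathcal H_i$ be the homology sheaves of $\mathcal P$, so that $\mathcal H_0=\O_Y$. We use the spectral sequence of cohomology with supports in $Z$,
$$H^j_Z(\mathcal H_i\otimes\E)\Longrightarrow\mathbb H_Z^{j-i}(\mathcal P\otimes\E).$$
The group $H_Z^{i+1}(\mathcal H_i\otimes\E)$ vanishes for every $i\geq1$. Indeed, if $i<l$ then $\mathcal H_i$ has finite support in a neighbourhood of $Z$ by (b), and if $i\geq l$ then $i+1>\dim\p^l$. Hence the edge map
$$\mathbb H^0_Z(\mathcal P\otimes\E)\longrightarrow H^0_Z(\E\otimes\O_Y)=H^0(\E\otimes\O_Z)$$
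is surjective. By (a), it factors through $\mathbb H^0(\mathcal F\otimes\E)$. On the other hand, (c) and Lemma \ref{lem:bott} give $H^i(\mathcal F_i\otimes\E)=0$ for all $i\geq1$. Therefore $H^0(\E)=H^0(\mathcal F_0\otimes\E)$ maps onto $\mathbb H^0(\mathcal F\otimes\E)$, and the claim follows.

Part (i) is now a consequence of Lemmas \ref{lem:restrict} and \ref{lem:bott}, applied with $Y=X\cap L$.

For (ii), write $\bar S=\CC[x_1,\dots,x_l]$ and let $Y=Z\subset\p^l$ be defined by $I\bar S[x_0]$. This is the scheme $\operatorname{Spec}\bar R$, placed at the origin of the chart $x_0=1$, and the claim applies to it by Lemma \ref{lem:restrict}. On this chart, the hyperplane $V'=\{x_0=0\}\subset V$ trivializes $Q$. Thus $H^0(\E)$ is identified with a subspace $H$ of $E\otimes\bar S$, where $E:=\mathbb S_\lambda V'$. The subspace $H$ is stable under rescaling $x_0$, so it is graded. By the surjectivity of \eqref{eq:onto},
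$$\dim H_j\geq\dim E\cdot\dim\bar R_j\qquad\text{for all }j.$$
Now extend the resolution of $M$ to $\bar S[x_0]$, sheafify it and tensor it with $\E$. By Lemma \ref{lem:bott}, only its $0$-th term has cohomology. So the graded map $H\otimes M_0\to E\otimes M$ is an isomorphism. This shows that $\dim H_j/\dim E$ is the coefficient of $z^j$ in $h_T(z)$.
\end{proof}

We shall need two known vanishing results. The first is a special case of Kostant's theorem \cite{ko}, and can be found in this form in \cite{jw} and \cite{si}.

\begin{lemma}\label{lem:kostant}
Let $\Lambda$ be a finite-dimensional vector space. Consider the exterior algebra on $\Lambda\oplus\bigwedge^2\Lambda$, with generators $u_f$ and $y_{f\wedge g}$, and with the differential given by $u_f\mapsto0$ and $y_{f\wedge g}\mapsto u_fu_g$. Its homology at $\bigwedge^\rho\Lambda\otimes\bigwedge^\sigma(\bigwedge^2\Lambda)$ is the direct sum of the spaces $\mathbb S_\eta\Lambda$, where $\eta$ runs over the self-conjugate partitions of $\rho+2\sigma$ with $\rho$ boxes on the diagonal. In particular, this homology vanishes unless $\sigma\geq\binom\rho2$.
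\end{lemma}

The algebra in question is the cochain complex of the free two-step nilpotent Lie algebra on $\Lambda^*$. The last assertion holds because $\eta$ contains a square of side $\rho$.

The second result follows from Govorov's formulas \cite{go}. We include the short argument.

\begin{lemma}\label{lem:govorov}
Let $U$ be a connected graded associative algebra with generators in degrees at least $2$ and relations in degrees at least $N$. If $\Tor^U_s(\CC,\CC)_t\neq0$, then $t\geq jN$ for $s=2j$, and $t\geq jN+2$ for $s=2j+1$.
\end{lemma}

\begin{proof}
Write $U=C/J$, where $C$ is a free algebra whose augmentation ideal $\mathfrak n$ is zero in degrees less than $2$, and $J\subset\mathfrak n$ is zero in degrees less than $N$. Graded left ideals of $C$ are free $C$-modules. Hence $J^j/J^{j+1}$ and $J^j\mathfrak n/J^{j+1}\mathfrak n$ are free $U$-modules. The inclusions $C\supset\mathfrak n\supset J\supset J\mathfrak n\supset J^2\supset\cdots$ induce a free resolution
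$$\cdots\to J\mathfrak n/J^2\mathfrak n\to J/J^2\to\mathfrak n/J\mathfrak n\to C/J\to\CC\to0,$$
whose terms vanish below the stated degrees.
\end{proof}

\section{Main results}\label{section:main}

We now construct admissible sequences. Both constructions rest on the following observation. Let $A$ be a differential graded $S$-algebra with $A_0=S$ and $\partial A_1=I$. Then $H(A)$ is a module over $H_0(A)=S/I$. Hence $A$, and also its minimal part, is exact at every prime not containing $I$.

\begin{theorem}\label{thm:koszul}
Let $I$ be generated by a vector space $\Lambda\subset S_a$. Assume that, for some $b$ with $a<b<2a$, the Koszul relations of $\Lambda$ lie in the submodule of $S\otimes\Lambda$ generated by the syzygies of degree $b$. Then there is a complex $F$ with $F_0=S$ and $\partial F_1=I$, exact at every prime not containing $I$, with the following property. If $F_i$ has a generator of degree $t$, then there are integers $\rho,\sigma,\tau\geq0$ such that
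$$i=\rho+3\sigma+2\tau,\qquad t=a\rho+2a\sigma+b\tau,\qquad\sigma\geq\binom\rho2.$$
\end{theorem}

\begin{proof}
Let $\Sigma\subset S_{b-a}\otimes\Lambda$ be the space of syzygies of degree $b$. Consider the free graded-commutative $S$-algebra
$$A:=S\otimes\textstyle\bigwedge\Lambda\otimes\Sym\Sigma\otimes\bigwedge\bigl(\bigwedge^2\Lambda\bigr).$$
We denote its generators by $u_f$, $z_\xi$ and $y_{f\wedge g}$, for $f,g\in\Lambda$ and $\xi\in\Sigma$. They are given homological degrees $1,2,3$ and degrees $a,b,2a$, respectively. Put
$$\partial u_f:=f,\qquad\partial z_\xi:=\xi\in S\otimes\Lambda=A_1.$$
Then $\partial(u_fu_g)=fu_g-gu_f$ is a Koszul relation. By hypothesis, there is a linear map $\omega:\bigwedge^2\Lambda\to S_{2a-b}\otimes\Sigma\subset A_2$ with $\partial\omega(f\wedge g)=\partial(u_fu_g)$. Put
$$\partial y_{f\wedge g}:=u_fu_g-\omega(f\wedge g).$$
The square of the derivation $\partial$ vanishes on the generators, so $A$ is a differential graded algebra. Let $F$ be its minimal part. It is exact at the primes not containing $I$, as observed above.

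Since $a<b<2a$, the elements $f$, $\xi$ and $\omega(f\wedge g)$ lie in $\m A$. Therefore $A\otimes_S\CC$ is the tensor product of the algebra of Lemma \ref{lem:kostant} with $\Sym\Sigma$, on which the differential is zero. So $F\otimes_S\CC\cong H(A\otimes_S\CC)$ is a direct sum of subquotients of the spaces
$$\textstyle\bigwedge^\rho\Lambda\otimes\bigwedge^\sigma\bigl(\bigwedge^2\Lambda\bigr)\otimes\Sym^\tau\Sigma\qquad\text{with }\sigma\geq\binom\rho2.$$
These have the stated homological degree and degree.
\end{proof}

For $p\geq2$ and $l\geq1$, let $k=\lceil l/p\rceil$ and $\nu_1,\dots,\nu_k$ be defined as in the introduction, with $l$ in place of $c$. In each case $\nu_s\leq(s-1)(p+1)+1$, so that $\nu_k<l+k$. We define the sequence $T(p,l)=(T_1<\dots<T_l)$ by
$$\{T_1,\dots,T_l\}:=\{1,\dots,l+k\}\setminus\{\nu_1,\dots,\nu_k\}.$$
Then
\begin{equation}\label{eq:T}
T_1=2,\qquad T_l=l+\lceil l/p\rceil,\qquad\frac{T_1\cdots T_l}{l!}=D_p(l).
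\end{equation}
For $p=2$ this is the sequence $2,3,5,6,8,9,\dots$, that is, $T_i=\lceil3i/2\rceil$.

\begin{corollary}\label{cor:adm}
If $I$ satisfies $K_2$, then $T(2,l)$ is admissible for $I$, for every $l\geq1$.
\end{corollary}

\begin{proof}
Take $P=F$ to be the complex of Theorem \ref{thm:koszul}, with $a=2$ and $b=3$. A generator of $F_i$ of degree $t$ satisfies
$$2t-3i=\rho-\sigma\leq\rho-\binom\rho2\leq1.$$
Hence $t\leq\lceil3i/2\rceil$.
\end{proof}

\begin{theorem}\label{thm:linear}
If $I$ satisfies $N_{2,p}$ with $p\geq3$, then $T(p,l)$ is admissible for $I$, for every $l\geq1$.
\end{theorem}

\begin{proof}
Let $\mathcal M$ be a graded minimal model of $S/I$ over $S$ (see \cite[\S7.2]{av}). This is a differential graded algebra resolving $S/I$. It is free graded-commutative over $S$, with finitely many variables in each positive homological degree. The differential of each variable is nonzero and lies in the square of the ideal generated by $\m$ and the variables.

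The differential raises the level by one, and linear forms have level one. By induction on the homological degree, every variable has level at least one. Consequently the differential of a variable of level one is a quadratic expression in linear forms and variables of level one. So the variables of level one generate a differential graded $S$-subalgebra $A\subset\mathcal M$. Since $I$ is generated by quadrics, $A_1=\mathcal M_1$ and $\partial A_1=I$. Let $G$ be the minimal part of $A$. It is exact at the primes not containing $I$.

We first claim that
\begin{equation}\label{eq:level}
\text{a generator of $G$ of level $s\geq1$ has degree }t\geq
\begin{cases}j(p+3)&\text{if }s=2j,\\ j(p+3)+2&\text{if }s=2j+1.\end{cases}
\end{equation}
Write $\bar A:=A\otimes_S\CC$ and $\bar{\mathcal M}:=\mathcal M\otimes_S\CC$. In $\bar A$ the level of a monomial is its length, and the differential is quadratic. Hence $\bar A$ is the Chevalley--Eilenberg cochain algebra of a graded Lie superalgebra $\mathfrak g$, dual to the span of the variables. It is finite-dimensional in each degree and zero in degrees less than $2$. If $U$ is its enveloping algebra, the part of $H(\bar A)$ of level $s$ and degree $t$ is dual to $\Tor_s^U(\CC,\CC)_t$ (see \cite[\S\S22--23]{fht}).

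The algebras $\bar A\subset\bar{\mathcal M}$ coincide in level one, so they have the same boundaries in level two. Therefore the level two part of $H(\bar A)$ injects into $H(\bar{\mathcal M})=\Tor^S(S/I,\CC)$. By $N_{2,p}$, it vanishes in degrees at most $p+2$. Since $\Tor_2^U(\CC,\CC)$ is the space of minimal relations of $U$, these relations have degree at least $p+3$. Now \eqref{eq:level} follows from Lemma \ref{lem:govorov}.

The right-hand side of \eqref{eq:level} exceeds by one the $s$-th positive integer congruent to $\pm1$ modulo $p+3$. It also shows that generators of level at least two occur only in homological degrees greater than $p$. Let $G^{(s)}$ be the submodule of $G$ spanned by the generators of level at most $s$. It is a subcomplex, because $\partial G\subset\m G$.

Suppose first that $l\neq2p+1$, and let $k=\lceil l/p\rceil$. Put
$$P:=(G_{\leq p})^{\otimes k},\qquad F:=G^{(k)},$$
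and let $\mu$ be the composition $P\to A^{\otimes k}\to A\to G$ of inclusion, multiplication and projection. The generators of $P$ have level at most $k$, so $\mu(P)\subset F$. Condition (a) of Definition \ref{def} is clear. At a prime not containing $I$, the complex $G_{\leq p}$ is homotopy equivalent to a free module placed in homological degree $p$. So $P$ is homotopy equivalent there to a free module placed in homological degree $kp\geq l$, which gives (b).

To check (c), take a generator of $F_i$ of degree $t$ and level $s=t-i\leq k$, where $1\leq i\leq l$. By \eqref{eq:level} we have $t>\nu_s$. Hence at most $t-1-s=i-1$ of the integers $T_1,\dots,T_l$ are smaller than $t$. This means that $t\leq T_i$.

Suppose now that $l=2p+1$. Put $P:=G_{\leq p}\otimes G_{\leq p}\otimes G_{\leq1}$, define $\mu:P\to G$ as before, and consider the subcomplex
$$F:=G^{(2)}+\mu(P)\subset G^{(3)}.$$
Conditions (a) and (b) hold for the same reasons as above. The generators of $P$ of level at most two are mapped into $G^{(2)}$. The remaining ones have the form $v\otimes v'\otimes w$, with $w\in G_1$ and with $v,v'$ of positive homological degree. Each $F_i/G^{(2)}_i$ is generated by elements of lowest degree in the free module $G_i^{(3)}/G_i^{(2)}$, whose generators all have the same degree. So $F_i$ is free.

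If $v\otimes v'\otimes w$ has homological degree $i<2p+1$, then one of $v,v'$, say $v$, has homological degree less than $p$. The class $[v][w]\in H(\bar A)$ then has level two and homological degree at most $p$, so it is zero. Hence $[v][v'][w]=0$, that is, $\mu(v\otimes v'\otimes w)\in\m G_i$. This element has degree $i+3$, so it lies in $G_i^{(2)}$. Thus $F_i=G_i^{(2)}$ for $i<2p+1$, and (c) follows for these $i$ from the count above, which involves only $\nu_1=1$ and $\nu_2=p+2$. Finally, $F_{2p+1}$ is generated in degrees at most $2p+4=T_{2p+1}$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:adm} and Theorem \ref{thm:linear}, the sequence $T(p,l)$ is admissible for $I$ for every $l$. So (ii) follows from Theorem \ref{thm:length} (i) and \eqref{eq:T}.

Let $T:=T(p,c)$, and let $\bar R$ be the quotient of $S/I$ by a linear system of parameters. It is an Artinian quotient of a polynomial ring $\bar S$ in $c$ variables. We have $d\leq\dim_\CC\bar R$, with equality if and only if $S/I$ is Cohen--Macaulay \cite[\S4.7]{bh}. By Theorem \ref{thm:length} (ii),
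\begin{equation}\label{eq:chain}
d\leq\dim_\CC\bar R\leq h_T(1)=D_p(c).
\end{equation}
The coefficient of $z^2$ in \eqref{eq:pure} gives $\dim\bar R_2\leq\binom{c+1}2-\beta_1$. Therefore
\begin{equation}\label{eq:quadrics}
\dim I_2\geq\beta_1=\prod_{i=2}^c\frac{T_i}{T_i-2}=\binom{c+k}2\prod_{s=2}^k\frac{\nu_s-2}{\nu_s}.
\end{equation}
This proves (i).

Assume that $d=D_p(c)$. By \eqref{eq:chain}, the ring $S/I$ is Cohen--Macaulay, so $I$ is saturated, and the Hilbert series of $\bar R$ equals $h_T(z)$. Moreover $S/I$ and $\bar R$ have the same graded Betti numbers $\beta_{i,t}$. Assume in addition that $N_{2,p}$ holds and that $c\leq2p+1$. If $c\leq p$, then $\bar R_2=0$ and the resolution is linear. So let $c>p$. Then $\bar R_4=0$, and hence $\beta_{i,t}=0$ for $t>i+3$.

We claim that $\beta_{i,i+3}=0$ unless $i=c=2p+1$. If $c\leq2p$ this is clear, because $\bar R_3=0$. If $c=2p+1$, the set $\{0,T_1,\dots,T_c\}$ is invariant under $t\mapsto2p+4-t$, and so $h_T(z)=1+cz+cz^2+z^3$. Let $x\neq0$ be any linear form of $\bar S$. Theorem \ref{thm:length} (ii), applied with the sequence $T(p,2p)$, gives $(\bar R/x\bar R)_3=0$. Thus $x\bar R_2\neq0$, and the pairing $\bar R_1\times\bar R_2\to\bar R_3\cong\CC$ is perfect. The Koszul differential
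$$\textstyle\bigwedge^{i+1}\bar R_1\otimes\bar R_2\longrightarrow\bigwedge^i\bar R_1\otimes\bar R_3$$
is then a contraction map, which is surjective for $i<c$. Its cokernel has dimension $\beta_{i,i+3}$, so the claim follows.

By $N_{2,p}$ we have $\beta_{i,i+2}=0$ for $i\leq p$. The numerator in \eqref{eq:pure} has no term in $z^{p+2}$, so $\beta_{p+1,p+2}=0$. By minimality of the resolution, $\beta_{i,i+1}=0$ for all $i>p$. If $c=2p+1$, the numerator has no term in $z^{c+2}$ either, so $\beta_{c,c+2}=0$. Hence the resolution is pure, with degrees $T_1,\dots,T_c$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:K2} and \ref{cor:Np}]
We begin with parts (i). For $p=2$ we have $T_i=\lceil3i/2\rceil$. Using $\frac1i\leq\frac12\log\frac i{i-2}$ for $i\geq3$, we get
$$D_2(c)=\Bigl(\frac32\Bigr)^c\prod_{i\leq c,\ i\text{ odd}}\Bigl(1+\frac1{3i}\Bigr)\leq\frac43\,c^{1/6}\Bigl(\frac32\Bigr)^c.$$
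For any $p\geq2$ and $1\leq j\leq k-1$ we have $\nu_{j+1}\geq1+j(p+3)/2$ and $jp\leq c$. These inequalities give $(c+1+j)/\nu_{j+1}\leq2c/(jp)$. Hence
$$D_p(c)\leq(c+1)\,2^{k-1}\frac{(c/p)^{k-1}}{(k-1)!}\leq(c+1)(2e)^{c/p}.$$
By definition, $D_p(c)=(c+1)(c+2)/(p+2)$ for $p\leq c\leq2p$, and $D_p(2p+1)=4p+4$.

For parts (ii), let $c\geq p+2$. We have $T_i=i+1$ for $i\leq p$. No two of the $\nu_s$ are consecutive, so $T_i\leq2i-p+1$ for $i>p$. This inequality is strict for $i=c$, because $\lceil c/p\rceil<c-p+1$. So \eqref{eq:quadrics} yields
$$\dim I_2>\prod_{i=2}^p\frac{i+1}{i-1}\prod_{i=p+1}^c\frac{2i-p+1}{2i-p-1}=cp-\binom p2.$$

It remains to discuss equality in Corollary \ref{cor:Np} (iii). By Theorem \ref{thm:main} (iii) and its proof, the general curve section $C\subset\p^{2p+2}$ is arithmetically Cohen--Macaulay, and its resolution ends with a single generator of degree $2p+4$. Thus $\omega_C\cong\O_C(1)$, and $C$ is a canonical curve of genus $2p+3$ with property $N_p$. By the nonvanishing theorem of Green and Lazarsfeld \cite[Appendix]{gr}, its Clifford index exceeds $p$. So its gonality is at least $p+3$, which is the maximum in this genus. Conversely, a canonical curve of genus $2p+3$ has $c=2p+1$ and $d=2c+2$. If its gonality is $p+3$, then it satisfies $N_p$ by the theorems of Hirschowitz--Ramanan \cite{hr} and Voisin \cite{vo}.
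\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bezout}]
If $b\geq2a$, the statement follows from B\'ezout's theorem, so assume that $b<2a$. Let $I$ be the given ideal. The ideal $I_{\geq a}$ is generated by $\Lambda:=I_a$ and also defines $X$. The module $I/I_{\geq a}$ vanishes in degrees at least $a$, so $\Tor_2^S(I/I_{\geq a},\CC)$ lies in degrees at most $a+1\leq b$. Hence the syzygies of $\Lambda$ are generated in degrees at most $b$, and Theorem \ref{thm:koszul} applies to $I_{\geq a}$.

Put $\gamma:=\max\{b/2,2a/3\}$. For a generator of $F_i$ of degree $t$ we have $\rho^2\leq\rho+3\binom\rho2\leq i$, and therefore
$$t=a\rho+2a\sigma+b\tau\leq\gamma\Bigl(\frac32\rho+3\sigma+2\tau\Bigr)\leq\gamma\Bigl(i+\frac{\sqrt i}2\Bigr).$$
So the strictly increasing sequence $T_i:=\lfloor\gamma(i+\sqrt i/2)\rfloor$, $1\leq i\leq c$, is admissible. Theorem \ref{thm:length} (i), applied to a general linear subspace of dimension $c$, gives
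\[d\leq\gamma^c\prod_{i=1}^c\Bigl(1+\frac1{2\sqrt i}\Bigr)\leq e^{\sqrt c}\,\gamma^c.\qedhere\]
\end{proof}

\begin{example}
For every $p\geq2$, the bound $D_p(c)$ is attained by varieties of minimal degree if $c\leq p$, by elliptic normal curves if $c=p+1$, and by canonical curves of maximal gonality if $c=2p+1$. Under $K_2$, the two bounds on $d$ compare as follows.
$$\begin{array}{l|ccccccccc}
c&2&3&4&5&6&7&8&9&10\\ \hline
\text{Alzati--Sierra}&3&5&8&16&30&59&113&221&430\\
\text{Corollary \ref{cor:K2}}&3&5&7&12&18&28&42&66&99
\end{array}$$
Seven general points in $\p^4$ satisfy $N_2$ by \cite[Theorem 1]{gl}. So the last row is optimal for all $c\leq5$.
\end{example}

\begin{example}\label{ex:cubics}
A complete intersection of $c$ forms of degree $b/2$ has degree $(b/2)^c$. Hence Theorem \ref{thm:bezout} is optimal up to the factor $e^{\sqrt c}$ if $b$ is even and $4a/3\leq b\leq2a$. The ideal
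$$(x_1^2,\dots,x_c^2)\cdot(x_1,\dots,x_c)\subset\CC[x_0,\dots,x_c]$$
is saturated, generated by cubics and linearly presented. It defines a scheme of degree $2^c+c$, while Theorem \ref{thm:bezout} gives $d\leq e^{\sqrt c}\,2^c$ for every linearly presented ideal of cubics.
\end{example}

\begin{remark}
If $S/I$ is Koszul, then $A=\mathcal M$ in the proof of Theorem \ref{thm:linear}, and \eqref{eq:level} is the bound on the degrees of the syzygies found by Avramov, Conca and Iyengar \cite[Theorem 7.1]{aci}. In general our complexes are not resolutions, and we make no claim about the higher syzygies of $I$ itself. If $S/I$ is Cohen--Macaulay and $c\leq2p$, the inequality $d\leq D_p(c)$ under $N_{2,p}$ can also be deduced from \cite{ehu} and \cite{es}. The vanishing of $\bar R$ in degrees above $\lceil c/p\rceil$, which is contained in Theorem \ref{thm:length} (ii), is Yang's bound \cite{ya} for quadrics.
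\end{remark}

\begin{remark}
Yang's bound only requires the linear syzygies to generate the \emph{sheaf} of syzygies. For Corollary \ref{cor:K2} it matters that they generate the Koszul relations themselves. Indeed, the seven coefficients of $(x_1+x_2t+x_3t^2+x_4t^3)^2$ have no common zero in $\p^3$, and their linear syzygies generate the syzygy sheaf on $\p^3$ (see \cite[\S1]{ya}). In $\p^4$ they define a scheme of codimension $4$ and degree at least $1+4+3>D_2(4)=15/2$.
\end{remark}

For fixed $p$ and large $c$, the examples we know are far below our bounds. The quadratic Veronese embedding of $\p^n$ satisfies $N_2$ and has $c=\binom{n+1}2$ and $d=2^n$, so that $d$ is roughly $2^{\sqrt{2c}}$. The analogous gap for the regularity is discussed in \cite{ckv}. This leaves the following problem.

\begin{question}\label{q}
Are there schemes with property $N_{2,2}$ whose degree grows exponentially with the codimension? Or does $K_2$ force $d\leq2^{O(\sqrt c)}$?
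\end{question}

\end{document}
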